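\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{num}[thm]{}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\Sym{{\rm Sym}}
\def\Aa{{\mathcal A}}
\def\Ff{{\mathcal F}}
\def\Ll{{\mathcal L}}
\def\Rr{{\mathcal R}}
\def\Ww{{\mathcal W}}
\def\Fp{{\mathbb F}_p}
\def\vp{{\varphi}}

\begin{document}

\title{Fusion systems with parabolic families of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ff$ be a fusion system with $O_p(\Ff)=1$, generated by a parabolic family of rank at least three whose diagram is connected and whose rank two members are of Lie type in characteristic $p$. We assume neither that $\Ff$ is saturated nor that the associated amalgam embeds in a group.

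Suppose that the diagram is spherical, or has no edge of type $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$; this is automatic for $p\ge5$. We prove that $\Ff$ is the fusion system of an almost simple group of Lie type in characteristic $p$, with exactly one exception, the $2$-fusion system of $P\Omega_8^+(3)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing a fusion system from its subsystems of rank two.

A saturated fusion system records the conjugation maps between subgroups of a Sylow $p$-subgroup without reference to an ambient group. Such a group, if required to be finite, need not exist; the system is then called exotic. When a fusion system is given by generating subsystems, one has to decide whether it is saturated, and then whether it is exotic.

For groups, recognition from rank two is the subject of the theory of parabolic systems. Subgroups $G_i$, $i\in I$, of a group $G$ with a common subgroup $B$ define a chamber system on $G/B$. If the groups $\langle G_i,G_j\rangle$ resemble rank two parabolic subgroups of a group of Lie type, then this chamber system has a Coxeter diagram, and the local theory of Tits \cite{titslocal} applies. Niles \cite{niles} obtained a $BN$-pair when $G$ is finite and the fields are not too small. The general classification is due to Timmesfeld \cite{timm83,timm85}, Stroth \cite{stroth} and Meixner \cite{meixner}.

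Onofrei \cite{on} introduced parabolic families in fusion systems. She proved that a fusion system with a classical parabolic family of rank at least three is of Lie type, provided that the diagram is spherical and that the associated amalgam of finite groups has a faithful completion \cite[Proposition 7.5]{on}. Her general saturation criterion \cite[Theorem 5.8]{on} also needs a completion, along with connectivity of certain fixed point sets. Van Beek \cite{vb} classified the rank two case, and raised the problem of identifying fusion systems of higher rank from their rank two subsystems. The difficulty is that an amalgam of rank at least three may collapse, so that there may be no chamber system to study.

We work without a completion. Our main result, Theorem \ref{main}, concerns a fusion system $\Ff$ with $O_p(\Ff)=1$ and a Lie family (Definition \ref{family}) of rank at least three with connected diagram. Suppose that the diagram is spherical, or has no edge of type $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$. Then $\Ff$ is the fusion system of an almost simple group of Lie type in characteristic $p$, or it is the $2$-fusion system of $P\Omega_8^+(3)$. In particular $\Ff$ is saturated and is not exotic. All ranks from three on are covered, and so are the fields with two and three elements.

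The proof has three parts. First, we replace the missing group by bisets $X_w$, one for each element of the Coxeter group $W$, which play the role of Bruhat cells. If $W$ is finite, their union is a characteristic biset, and saturation follows with no further hypothesis (Theorem \ref{sat}). We then construct a completion, from the linking system in rank at least four, and from the irreducibility of the Steinberg module in rank three.

Second, Theorem \ref{indep} shows that $W$ is finite whenever the simple root groups are independent in the Frattini quotient of the underlying $p$-group. For large fields one can tell root groups apart by the action of the torus, which is the idea of Niles. For small fields we show instead how linear relations between them propagate along galleries.

Third, Theorem \ref{dep} shows that dependent root groups occur in only one fusion system. The corresponding geometry is the one of type $\widetilde D_4$ found by Kantor \cite{kantor85} and by Aschbacher and Smith \cite{as}.

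We do not classify the non-spherical diagrams that contain one of the four excluded edges. Further geometries occur there, such as the one of type $\widetilde C_2$ for $PSU_4(3)$ at the prime $2$; see \cite{kantor81}.

\subsection*{Outline of the paper}
Section 2 recalls three results on fusion systems. Section 3 sets up the amalgams and the rank two facts that we need. Saturation is proved in Section 4, and completions are constructed in Section 5. Sections 6 and 7 treat independent and dependent root groups. In Section 8 we deal with spherical diagrams containing $B_2(2)$ and prove Theorem \ref{main}.

\section{Recollections on fusion systems}

Our terminology follows \cite{ako}. Throughout, $S$ is a finite $p$-group. A finite group $G$ has {\it characteristic $p$} if $C_G(O_p(G))\le O_p(G)$. This property passes to overgroups of a Sylow $p$-subgroup.

\begin{num}\label{models}
A saturated constrained fusion system over $S$ has a {\it model}, that is, a finite group of characteristic $p$ with Sylow subgroup $S$ which realizes it. The model is unique up to an isomorphism that is the identity on $S$; see \cite[Theorem I.4.9]{ako}. By a result of Aschbacher recalled in \cite[Section 2]{on}, every saturated constrained subsystem over $S$ is realized by an overgroup of $S$ in the model.
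\end{num}

\begin{num}\label{puig}
Let $\Ff$ be a fusion system over $S$. A finite $(S,S)$-biset $\Omega$ is {\it characteristic} for $\Ff$ if the following hold. Every point stabilizer in $S\times S$ is the graph of a morphism in $\Ff$. For $\vp\in\Hom_\Ff(P,S)$, restricting either action along $\vp$ and along the inclusion of $P$ gives isomorphic bisets. Finally, $|\Omega|/|S|$ is prime to $p$. A fusion system with a characteristic biset is saturated. This is due to Puig \cite{puig}; it is also the first main theorem of \cite{rs}.
\end{num}

\begin{num}\label{linking}
Every saturated fusion system $\Ff$ over $S$ has a centric linking system $\Ll$; see \cite{chermak,gl}. We use the following part of its structure \cite[Section III.4]{ako}. If $P\trianglelefteq S$ and $C_S(P)\le P$, then $\Aut_\Ll(P)$ is a finite group with Sylow subgroup $S$, and conjugation on $P$ maps it onto $\Aut_\Ff(P)$ with kernel $Z(P)$. If $Q\le P$ is another such subgroup, restriction embeds the normalizer of $Q$ in $\Aut_\Ll(P)$ into $\Aut_\Ll(Q)$. These embeddings are the identity on $S$ and are compatible with composition.
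\end{num}

\section{Lie families and their amalgams}

\subsection*{Basic notions}
A {\it group of Lie type} means a central quotient of a finite simply connected, possibly twisted, Chevalley group in characteristic $p$. In rank two we also admit the derived groups of $B_2(2)$, $G_2(2)$ and ${}^2F_4(2)$, and assign them these types. A {\it rank two group} is a group of Lie type of rank two, or a central product of two of rank one.

\begin{defn}\label{family}
A {\it Lie family} of rank $|I|\ge2$ in a fusion system $\Ff$ over $S$ is a finite family $(\Ff_i;\,i\in I)$ of saturated constrained subsystems over $S$ such that:
\begin{itemize}
\item[(i).] the $\Ff_i$ generate $\Ff$, each contains $N_\Ff(S)$, and none contains another;
\item[(ii).] for $i\ne j$, the system $\Ff_{ij}=\langle\Ff_i,\Ff_j\rangle$ is saturated and constrained, and $O^{p'}(\Out_{\Ff_{ij}}(O_p(\Ff_{ij})))$ is a rank two group.
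\end{itemize}
\end{defn}

The classical families of \cite[Definition 7.4]{on} are Lie families. For inductive purposes we need amalgams whose members need not have characteristic $p$.

\begin{defn}
A {\it Lie amalgam} $\Aa$ over $S$ is a commutative diagram of inclusions of finite groups $S\le B\le G_i\le G_{ij}=G_{ji}$, for distinct $i,j\in I$, with the following properties. The group $S$ is a Sylow $p$-subgroup of $G_{ij}$ and $B=N_{G_{ij}}(S)$. The quotient $O^{p'}(G_{ij})/O_p(G_{ij})$ is a rank two group. The subgroups $G_i$ and $G_j$ are distinct and lie strictly between $B$ and $G_{ij}$. We set $\Ff(\Aa)=\langle\Ff_S(G_i);\,i\in I\rangle$.
\end{defn}

\begin{num}\label{amalgam}
As in \cite[Proposition 5.2]{on}, a Lie family in $\Ff$ gives a Lie amalgam with $\Ff(\Aa)=\Ff$ whose members have characteristic $p$. Indeed, take models of $N_\Ff(S)$, $\Ff_i$ and $\Ff_{ij}$, and embed them in each other by \ref{models}. The two resulting maps $B\to G_{ij}$ agree on $S$, so they differ by conjugation by an element of $Z(S)$. Correct one embedding by this conjugation.
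\end{num}

\begin{ntn}\label{basic}
Let $\Aa$ be a Lie amalgam. Then $G_{ij}/B$ is the set of chambers of a generalized $m_{ij}$-gon, with panel stabilizers $G_i$ and $G_j$, where $m_{ij}\in\{2,3,4,6,8\}$. The only overgroups of $B$ in $G_{ij}$ are $B,G_i,G_j,G_{ij}$. The $m_{ij}$ define a diagram on $I$ and a Coxeter group $W$ generated by $I$. We call $J\subseteq I$ {\it spherical} if $W_J$ is finite, and write $w_J$ for its longest element. Nodes and edges have Lie types. An edge is {\it generic} if its type is not $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$, and $\Aa$ is {\it generic} if all its edges are.

Let $U_J$ be the largest subgroup of $S$ that is normal in $G_j$ for all $j\in J$. Thus $U_\emptyset=S$, $U_i=O_p(G_i)$ and $U_{ij}=O_p(G_{ij})$. Restricting to $J$ and factoring out $U_J$ gives a Lie amalgam $\Aa_J/U_J$. For $g\in G_i\setminus B$ we have $S\cap gBg^{-1}=U_i$. Hence $\Ff(\Aa)$ is generated by $\Aut_B(S)$ and the groups $\Aut_{G_i}(U_i)$.

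Put $E_i=O^p(O^{p'}(G_i))$. Then $G_i=E_iB$, and every normal subgroup of $G_i$ either lies in $B$ or contains $E_i$.
\end{ntn}

\subsection*{Functionals}
Put
$$V_i=\Hom(S/U_i,\Fp)\le\Hom(S,\Fp),\qquad V_J=\sum_{j\in J}V_j.$$
These are $\Fp B$-modules. For $i\ne k$ we have $U_iU_k=S$, so $V_i$ embeds in the $G_k$-module $\Hom(U_k,\Fp)$. If $m_{ik}=2$, then $O^{p'}(G_k)$ centralizes its image.

\begin{num}\label{generation}
If all edges of a group of Lie type are generic, then its Sylow $p$-subgroup is generated by the simple root groups. This is equivalent to the connectedness of the set of chambers opposite a given one, for which see \cite[Proposition 7]{abr} and \cite[Theorem 1.5]{mr}. In particular $\Hom(S/U_{ij},\Fp)=V_i\oplus V_j$ for a generic edge. The same equality is clear if $m_{ij}=2$.
\end{num}

\begin{lem}\label{weights}
Let $\Aa$ be generic, without isolated nodes. Then each $V_i$ is irreducible. Suppose that $V_i\simeq V_j$ with $i\ne j$.
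\begin{itemize}
\item[(i).] If $i$ and $j$ are adjacent, their edge has type $A_2(2)$ or $A_2(4)$.
\item[(ii).] Otherwise each of them has type $A_1(2)$, $A_1(3)$ or ${}^2A_2(2)$.
\end{itemize}
\end{lem}

\begin{proof}
A node on a generic edge has type $A_1(q)$, ${}^2A_2(q)$, or ${}^2B_2(q)$ with $q\ge8$. The Frattini quotient of its root group is a finite field, on which the rank one torus acts by scalars. These generate the field, except for ${}^2A_2(2)$. In that case the edge has type ${}^2A_4(2)$, whose torus is irreducible on $V_i$. The rank one torus centralizes $V_i$ only for the three types listed. It centralizes $V_j$ when $m_{ij}=2$, and (ii) follows.

In (i), the equality $|V_i|=|V_j|$ excludes ${}^2A_3$ and ${}^3D_4$. The torus $T$ of the simple rank two group is faithful on $V_i\oplus V_j$ by \ref{generation}, hence on $V_i$. So $|T|$ divides $|V_i|-1$. The orders of the tori leave only $A_2(2)$, $A_2(4)$ and $B_2(3)$. In $B_2(3)$ the torus centralizes exactly one of the two simple root groups.
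\end{proof}

\begin{lem}\label{irred}
Let $\{k,t\}$ be an edge which is generic or of type $B_2(2)$. The $G_k$-submodule $L_{kt}$ of $\Hom(U_k,\Fp)$ generated by $V_t$ is irreducible, its space of $S$-fixed points is $V_t$, and both $S$ and $E_k$ act nontrivially on it.
\end{lem}

\begin{proof}
For $B_2(2)$, the commutator relations show that $L_{kt}$ is the natural module of order $4$. Let the edge be generic. The simple root group of $k$ complements $U_k/U_{kt}$ in $S/U_{kt}$. So every $S$-invariant functional on $U_k/U_{kt}$ extends to $S/U_{kt}$, and lies in $V_t$ by \ref{generation}. Since $V_t$ is irreducible, every nonzero submodule of $L_{kt}$ contains it. The reflection $k$ moves the simple root group of $t$ to one on which $V_t$ vanishes, so $L_{kt}\ne V_t$ and $S$ acts nontrivially. As $E_kS$ is normal in $G_k$, so does $E_k$.
\end{proof}

The next Lemma is our means of producing new relations from old ones.

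\begin{lem}\label{split}
Suppose that every edge at $k$ is generic or of type $B_2(2)$. Let $f=f^++f^0\in\Hom(S,\Fp)$, where $f^+$ lies in the sum of the $V_t$ with $t$ adjacent to $k$, and $f^0|_{U_k}$ is fixed by $O^{p'}(G_k)$. Then $f^+|_{U_k}$ is a linear combination of the functionals $g\cdot(f|_{U_k})$ with $g\in G_k\setminus B$.
\end{lem}

\begin{proof}
Let $M^+$ be the external direct sum of the $L_{kt}$, and let $M^0$ be the fixed space of $O^{p'}(G_k)$ on $\Hom(U_k,\Fp)$. We may lift $f$ to $m=(m^+,m^0)\in M^+\oplus M^0$, with $m^+$ fixed by $S$, and argue there. Let $E$ be the span of the $gm$ with $g\notin B$. It is a $B$-submodule; let $E^+$ be its projection to $M^+$.

The $G_k$-module $N$ generated by $m^+$ satisfies $N=E^++N^S$. In each $L=L_{kt}$, the nonzero submodule $[L,S]$ contains the irreducible $B$-module $L^S$. Since $N$ is a direct sum of such modules, $N^S\le[N,S]$. Thus $N=E^+$ by Nakayama's lemma, and $m^+\in[E^+,S]=[E,S]\le E$.
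\end{proof}

\section{Bruhat bisets and saturation}

Let $\Aa$ be any Lie amalgam, and put $X_i=G_i\setminus B$. For a reduced expression $w=i_1\cdots i_n$ define the $(B,B)$-biset
$$X_w=X_{i_1}\times_B\cdots\times_BX_{i_n},$$
with $X_1=B$ for the identity of $W$. In a generalized polygon, a gallery of given reduced type is determined by its ends. Hence multiplication identifies the bisets of both reduced expressions of $w_{\{i,j\}}$ with the same subset of $G_{ij}$. So each braid move induces an isomorphism of bisets, and $X_w$ is well defined up to isomorphism. We do not yet know that different sequences of braid moves induce the same isomorphism.

Put $Y_w=X_w/B$. Its cardinality is the product of the indices $|S:U_{i_k}|$, a power of $p$. Write $R_x$ for the stabilizer in $S$ of $x\in Y_w$, and put $D(w)=\{i:\ell(iw)<\ell(w)\}$. For $i\notin D(w)$, the point $[g,x]$ of $Y_{iw}=X_i\times_BY_w$ has stabilizer
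\begin{equation}\label{stab}
R_{[g,x]}=U_i\cap gR_xg^{-1}.
\end{equation}

The following is an analogue of the rigidity theorem of Tits for spherical buildings.

\begin{lem}\label{free}
If $J$ is spherical, then $R_x=U_J$ for every $x\in Y_{w_J}$.
\end{lem}

\begin{proof}
Clearly $U_J$ acts trivially. Let $\Rr$ be the set of subgroups of $S$ that fix a point of $Y_{w_J}$. By \eqref{stab} they lie in $U_s$ for each $s\in J$. It suffices to show that $\Rr$ is invariant under $G_s$, for then its members generate a subgroup of $U_J$.

Write $w_J=sw=ws'$ with $s'\in J$. Let $R$ fix $[g,x]\in X_s\times_BY_w$, so that $R'=g^{-1}Rg$ fixes $x$. For $h\in X_s$, the group $hR'h^{-1}$ fixes $[h,x]$. Since $\Rr$ is $B$-invariant, it remains to show that $R'\in\Rr$. Lift $x$ to $\tilde x\in X_w$ and define $\vp:R'\to S$ by $a\tilde x=\tilde x\vp(a)$. Then $\vp(R')$ fixes the point $B[g,\tilde x]$ of $B\backslash X_{w_J}$. The right-hand version of \eqref{stab} gives $\vp(R')\le U_{s'}$. Therefore $R'$ fixes the points $[\tilde x,y]$ of $X_w\times_BY_{s'}\simeq Y_{w_J}$.
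\end{proof}

\begin{thm}\label{sat}
If the diagram of a Lie amalgam $\Aa$ is spherical, then $\Ff(\Aa)$ is saturated.
\end{thm}

\begin{proof}
We show that $\Omega=\coprod_{w\in W}X_w$ is characteristic, and apply \ref{puig}. Each point stabilizer in $S\times S$ is the graph of a composite of morphisms from the systems $\Ff_S(G_i)$. For each $i$ we have
$$\Omega\simeq\coprod_{i\notin D(w)}(X_w\amalg X_{iw})\simeq\coprod_{i\notin D(w)}G_i\times_BX_w.$$
So the left action of $B$ extends to $G_i$, commuting with the right action. This gives the required invariance under morphisms of $\Ff_S(G_i)$, and hence under their composites. The right action is treated in the same way. Finally $|\Omega|/|B|=\sum_w|Y_w|\equiv1\pmod p$.
\end{proof}

\section{Construction of completions}

In this section $\Aa$ has a connected spherical diagram, $|I|\ge3$ and $U_I=1$. We use the following theorem of Timmesfeld \cite[3.1]{timm85}; see also \cite[Proposition 7.3 and the proof of 7.5]{on}.

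\begin{thm}\label{timm}
Let a finite group $G$ act faithfully and chamber transitively on a connected chamber system of rank at least three, with connected spherical diagram, whose rank two residues are generalized digons or polygons of groups of Lie type. Then either the chamber system is a building and $G$ is an extension of the corresponding simple group of Lie type by diagonal and field automorphisms, or $G$ is the alternating group of degree $7$, with chamber stabilizer $D_8$ and panel stabilizers $\Sym(4)$.
\end{thm}

The second case cannot arise from a Lie amalgam. The groups $U_i$ are distinct, while $D_8$ contains only two four-groups.

\begin{defn}
We call $\Aa$ {\it standard} if there is a group $G$ as in the first case of Theorem \ref{timm} with the following properties. The group $S$ is a Sylow $p$-subgroup of $G$ and of its socle. The building of $G$ has the same rank two residues as $\Aa$. The Borel subgroup $N_G(S)$ and the minimal parabolic subgroups $P_i$ induce the same groups of automorphisms on $S$ and on $U_i=O_p(P_i)$ as do $B$ and the $G_i$.
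\end{defn}

In that case $\Ff(\Aa)=\Ff_S(G)$. Indeed, a subgroup fixing two chambers of a building fixes a gallery between them, so the $\Ff_S(P_i)$ generate $\Ff_S(G)$; compare \cite[Lemma 4.7]{on}.

\begin{lem}\label{finite}
Suppose that there are compatible homomorphisms from the groups $G_{ij}$ to a finite group, under which no $G_i$ has the same image as $B$. Then $\Aa$ is standard.
\end{lem}

\begin{proof}
Let $G$ be the group generated by the images, modulo the core of the image of $B$. If $K$ is the kernel of $G_{ij}\to G$, then $KB$ contains neither $G_i$ nor $G_j$, so $K\le B$. The group $K\cap S$ is independent of $i,j$ and normal in every $G_i$, so it is trivial. Thus $K$ is a $p'$-group which centralizes $S$, and the rank two residues are unchanged in $G$. Apply Theorem \ref{timm}. The number of chambers of the building is prime to $p$, so $S$ is a Sylow subgroup of $G$. By Lemma \ref{free} we have $|S|\le|Y_{w_I}|$, which is the order of a Sylow $p$-subgroup of the socle.
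\end{proof}

\subsection*{Rank at least four}

\begin{lem}\label{centric}
For any Lie amalgam and $J\subseteq I$, let $K(J)$ be the set of $k\in J$ for which $E_k$ centralizes $U_J$.
\begin{itemize}
\item[(i).] If $K(J)=\emptyset$, then $C_S(U_J)\le U_J$. If also $J=\{i,j\}$, then $C_{G_{ij}}(U_J)\le B$.
\item[(ii).] Suppose that all edges are generic or of type $B_2(2)$. Then $K(J)$ is a union of components of $J$, and $V_r$ vanishes on $U_J$ whenever $r$ is adjacent to a node of $K(J)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). By \ref{basic}, $C_{G_k}(U_J)\le B$ for $k\in J$. So $C_S(U_J)$ is normal in every such $G_k$. For the second statement, $C_{G_{ij}}(U_J)B$ contains neither $G_i$ nor $G_j$.

(ii). Let $k\in K(J)$ be adjacent to $r$. By Lemma \ref{irred}, the restriction map $L_{kr}\to\Hom(U_J,\Fp)$ is zero. The same Lemma shows that $V_r$ does not vanish on $[U_k,E_k]$, which centralizes $U_J$. So $C_S(U_J)\not\le U_r$. If $r\in J$, the normal subgroup $C_{G_r}(U_J)$ of $G_r$ is therefore not in $B$, and $r\in K(J)$.
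\end{proof}

\begin{prop}\label{high}
If $|I|\ge4$ and $K(J)=\emptyset$ whenever $|J|\le3$, then $\Aa$ is standard.
\end{prop}

\begin{proof}
{\it Step 1}: we may assume that every subamalgam of rank three embeds in a finite group.

By Theorem \ref{sat}, $\Ff(\Aa)$ has a centric linking system $\Ll$. By Lemma \ref{centric}(i), the facts in \ref{linking} apply to the $U_J$ with $|J|\le3$. For $|J|\le2$, let $H_J$ be the preimage of $\Aut_{G_J}(U_J)$ in $\Aut_\Ll(U_J)$, where $G_\emptyset=B$. Restriction gives compatible inclusions among these groups, and embeds those indexed by subsets of a triple $J$ in $\Aut_\Ll(U_J)$. The group $H_{ij}/U_{ij}$ is the quotient of $G_{ij}/U_{ij}$ by a normal $p'$-subgroup lying in $B/U_{ij}$. So the $H_J$ form a Lie amalgam with the same residues, inducing the same automorphisms on $S$ and the $U_i$. We replace $\Aa$ by it.

{\it Step 2}: for $|J|=3$, multiplication maps $X_{w_J}$ injectively into this finite group.

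If $J$ is connected, the cosets of $B$ in $\langle G_j;\,j\in J\rangle$ form a building by Theorem \ref{timm}, and the claim follows. Otherwise $J=\{k,i,j\}$ with $k$ isolated. Then $G_k\cap G_{ij}=B$, because $G_k$ is none of the overgroups of $B$ in $G_{ij}$. So multiplication is injective on $G_k\times_BG_{ij}$.

{\it Step 3}: construction of a completion.

This is the method of Tits \cite{titsamal}. Every closed sequence of braid moves decomposes into inessential ones and ones that take place in spherical residues of rank three \cite[Theorem 2.17]{ronan}. The former induce the identity on the bisets. So do the latter by {\it Step 2}, since braid moves commute with multiplication. Hence the identifications between the various forms of $X_w$ are canonical. Now $G_{ij}$ acts on
$$\Omega=\coprod_{i,j\notin D(w)}G_{ij}\times_BX_w,$$
and the restriction of this action to $G_i$ is the one in the proof of Theorem \ref{sat}, whatever $j$ is. These actions are faithful, so Lemma \ref{finite} applies to $\Sym(\Omega)$.
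\end{proof}

\subsection*{Rank three}

\begin{ntn}\label{three}
If $|I|=3$, write $I=\{r,s,t\}$ with $m_{rs}=3$ and $m_{rt}=2$. If $m_{st}=3$, put $w_*=tsr$ and $J_*=\{r,s\}$. If $m_{st}=4$, put $w_*=rstsr$ and $J_*=\{s,t\}$. Then $w_I=w_{J_*}w_*$.
\end{ntn}

\begin{prop}\label{low}
Let $|I|=3$. Suppose that $U_{J_*}$ is transitive on $Y_{w_*}$, or that $\{s,t\}$ has type $B_2(2)$ and $E_s$ does not centralize $U_{st}$. Then $\Aa$ is standard.
\end{prop}

\begin{proof}
The shortest representatives of the cosets in $W/W_{\{s,t\}}$ are the suffixes $u$ of $w_*$. Each has a unique reduced expression. Let $\Pi$ be the disjoint union of the corresponding $B$-sets $Y_u$.

{\it Step 1}: the action of $B$ on $\Pi$ extends to each $G_i$.

If $i$ exchanges the cosets of $u$ and $iu$, with $iu$ the longer, let $G_i$ act on $Y_u\amalg Y_{iu}=G_i\times_BY_u$ by multiplication. If $i$ fixes the coset of $u$, we define its action on $Y_u$ by induction, starting with the point $Y_1$. Let $l$ be the first letter of $u$. The $W_{\{i,l\}}$-orbit of the coset of $u$ is a chain with top $u$. Its bottom $u_1$ is fixed by some $i_1\in\{i,l\}$. The part of $\Pi$ over this orbit is $G_{il}\times_{G_{i_1}}Y_{u_1}$, and $G_i$ preserves its subset $Y_u$. This defines the action.

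By construction, the actions of $G_i$ and $G_l$ extend to $G_{il}$ over every $W_{\{i,l\}}$-orbit with more than one element. Only two cosets are fixed by two generators, those of $1$ and $w_*$. So we need only consider $J_*=\{i,l\}$ and the set $Y_{w_*}$.

{\it Step 2}: the action of $G_i*_BG_l$ on $Y_{w_*}$ factors through $G_{il}$.

Let $\pi$ be the kernel of $G_i*_BG_l\to G_{il}$, and put $U=U_{il}$. The group $\pi$ is the fundamental group of the incidence graph of the polygon. So $H_1(\pi;\Fp)$ is the Steinberg module, which is irreducible of dimension $N=|Y_{w_{J_*}}|$. This remains true over $\mathbb F_2$ for the derived group of $B_2(2)$, whose two constituents of dimension $8$ are conjugate over $\mathbb F_4$. Thus a nontrivial $p$-group which is the quotient of $\pi$ by a normal subgroup of $G_i*_BG_l$ has order at least $p^N$.

Now $\pi$ centralizes $U$, since both are normal and they meet trivially. By Lemma \ref{free}, $U$ is semiregular on $Y_{w_*}$. If it is transitive, its centralizer in $\Sym(Y_{w_*})$ is a $p$-group of order $|Y_{w_*}|\le N^2<p^N$, as $N\ge8$. Otherwise we are in the second case of the hypothesis. The simple group $B_2(2)'$ is then involved in $\Aut(U)$, so $|U|=16$, while $|Y_{w_*}|=32$. The centralizer is $U\wr C_2$, of order $2^9<2^{16}$. In both cases $\pi$ acts trivially.

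Lemma \ref{finite} now applies to $\Sym(\Pi)$.
\end{proof}

\section{Independent root groups}

Call $J\subseteq I$ {\it independent} if the sum $V_J$ is direct. Call $J$ {\it regular} if it is independent and spherical, $S$ is transitive on $Y_{w_J}$, and $\Hom(S/U_J,\Fp)=V_J$. For regular $J$, a subgroup $R\le S$ satisfies $RU_J=S$ exactly when no nonzero element of $V_J$ vanishes on $R$.

We shall prove by induction that independent sets in a generic amalgam are regular.

\begin{hyp}\label{hyp}
The amalgam $\Aa$ is generic, $I$ is independent and connected, $|I|\ge3$, and every proper subset of $I$ is regular.
\end{hyp}

We assume this until Theorem \ref{indep}. A {\it relation} of $w\in W$ is a functional $f=\sum_{i\notin D(w)}f_i$, with $f_i\in V_i$, that vanishes on $R_x$ for all $x\in Y_w$. We put $f_i=0$ for $i\in D(w)$; recall that these $V_i$ vanish on $R_x$ in any case. The relations form a $B$-module. Call $w$ {\it good} if $S$ is transitive on $Y_w$ and $w$ has no nonzero relation. The identity is good. Since $S$ is finite, {\it only finitely many elements are good}.

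For $u\in I$, let $w^u$ be the shortest element of $W_{I\setminus\{u\}}w$.

\begin{lem}\label{gate}
If $w^u$ is good, then $S$ is transitive on $Y_w$, and every nonzero relation $f$ of $w$ has $f_u\ne0$.
\end{lem}

\begin{proof}
A subgroup of $B$ which is transitive on a set of $p$-power size has a transitive normal Sylow $p$-subgroup. Hence, if $S$ is transitive on $Y_v$ and $\ell(yv)=\ell(y)+\ell(v)$, then $S$ is transitive on $Y_{yv}$ if and only if $R_x$ is transitive on $B\backslash X_y\simeq Y_{y^{-1}}$, where $x\in Y_v$.

Put $J=I\setminus\{u\}$. For $x\in Y_{w^u}$ we have $R_xU_J=S$. So $R_x$ is transitive on $Y_{w_J}$, and on its quotients $Y_y$ with $y\in W_J$. Thus $S$ is transitive on $Y_v$ for every $v\in W_Jw$. Apply this to $w$ and to $w_Kw$, where $K=J\setminus D(w)$. For $x\in Y_w$, we find that $R_x$ is transitive on $Y_{w_K}$. By Lemma \ref{free}, $R_xU_K=S$. So no nonzero element of $V_K$ is a relation.
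\end{proof}

\begin{lem}\label{tools}
Let $f$ be a relation of $w$, and suppose that $S$ is transitive on $Y_w$.
\begin{itemize}
\item[(i).] If $s\in D(w)$ and $sw$ is good, then $f_u=0$ for every neighbor $u$ of $s$ outside $D(sw)$.
\item[(ii).] Let $k\notin D(w)$ and $kw=wk'$ with $k'\in I$. Then $g\cdot(f|_{U_k})$ vanishes on $U_k\cap R_x$ for all $g\in X_k$ and $x\in Y_w$. If $R_xU_k=S$, then $w$ has a relation $f'+\sum_tf_t$, where $f'\in V_k$ and $t$ runs over the neighbors of $k$.
\item[(iii).] Let $I=J\amalg C$ with $C\ne\emptyset$, where each node of $J$ is adjacent to all or none of the nodes of $C$. If the shortest element $v$ of $W_Jw$ is good, then $f_u=0$ for every $u\in C\setminus D(v)$.
\end{itemize}
\end{lem}

\begin{proof}
Formula \eqref{stab} has the following consequence. Let $i\notin D(v)$, and let $N\le U_i$ be normal in $G_i$. If a functional vanishes on $N\cap R_x$ for all $x\in Y_{iv}$, then its translates by $X_i$ vanish on $N\cap R_x$ for all $x\in Y_v$.

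(i). Take $N=U_s$. By Lemma \ref{split}, the sum $f^+$ of the components of $f$ at the neighbors of $s$ vanishes on $U_s\cap R_x$ for $x\in Y_{sw}$. As $R_xU_s=S$, it agrees on $R_x$ with an element of $V_s$. Subtracting this element and deleting the components in $D(sw)$ gives a relation of $sw$, which must be zero.

(ii). The projection $Y_{kw}\simeq X_w\times_BY_{k'}\to Y_w$ shows that $f$ vanishes on $R_x$ for all $x\in Y_{kw}$. Now argue as in (i), passing from $kw$ to $w$.

(iii). The functional $f_C=\sum_{u\in C}f_u$ vanishes on $U_J\cap R_x$ for $x\in Y_w$. Pass from $w$ to $v$ one letter at a time, with $N=U_J$. If the letter $i$ is adjacent to $C$, then Lemma \ref{split} shows that $f_C$ keeps this property. Otherwise it does so because an element of $E_i\setminus B$ fixes it. For $x\in Y_v$ we have $R_xU_J=S$, so $f_C$ agrees on $R_x$ with an element of $\Hom(S/U_J,\Fp)=V_J$. Conclude as in (i).
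\end{proof}

\begin{num}\label{minimal}
Let $\Ww\subseteq W$. Suppose that for each $w\ne1$ in $\Ww$ we are given $s\in D(w)$ and a nonempty set $\Lambda\subseteq I\setminus\{s\}$ such that $w^u\in\Ww$ for $u\in\Lambda$. If $\Ww$ has elements that are not good, choose a shortest one, $w$, and call it {\it critical}. By Lemma \ref{gate}, $S$ is transitive on $Y_w$, so $w$ has a nonzero relation. Every such relation has $f_u\ne0$ for all $u\in\Lambda$. In particular $\Lambda\cap D(w)=\emptyset$, and the module of relations embeds in each $V_u$. Hence {\it the $V_u$ with $u\in\Lambda$ are all isomorphic}. Also $R_xU_k=S$ for $x\in Y_w$ whenever $k\notin D(w)$ and $\Lambda\ne\{k\}$. Unless stated otherwise, we take $\Lambda=I\setminus\{s\}$.
\end{num}

\begin{prop}\label{spherical}
Under Hypothesis \ref{hyp}, the group $W$ is finite.
\end{prop}

\begin{proof}
Suppose not. Then the diagram is affine or compact hyperbolic, and has no label $5$. So it is a cycle, a path with three nodes, or of type $\widetilde B_n$ or $\widetilde C_n$ with $n\ge3$, $\widetilde D_n$, $\widetilde E_n$ or $\widetilde F_4$; see \cite[2.5 and 6.9]{hum}. In each case we give an infinite set $\Ww$ as in \ref{minimal} with no critical element. This is a contradiction.

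{\it Case 1}: $\widetilde C_n$ with $n\ge3$, and $\widetilde F_4$.

Take $\Ww=W$. For a critical element, all but one of the $V_i$ are isomorphic. By Lemma \ref{weights}(i), the omitted node lies on every double bond. This is impossible in $\widetilde C_n$. In $\widetilde F_4$, the remaining nodes include an edge and both ends of the diagram. Lemma \ref{weights} then shows that $p=2$ and that both ends have type $A_1(2)$. So the double bond has type $B_2(2)$, which is excluded.

{\it Case 2}: a cycle $s_1,\ldots,s_n$.

Let $\Ww$ consist of the suffixes of the words $(s_1\cdots s_n)^N$. They admit no braid moves, so each is the unique reduced expression of its element. If $w$ is critical with first letter $s$, one of the two neighbors of $s$ is outside $D(sw)$. This contradicts Lemma \ref{tools}(i).

{\it Case 3}: a path $r,s,t$ with both labels at least $4$.

Take the suffixes of $(srst)^N$, which again admit no braid moves. A critical element cannot begin with $s$, by Lemma \ref{tools}(i). It cannot begin with $r$ or $t$, by Lemma \ref{weights}(i).

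{\it Case 4}: $\widetilde B_n$ and $\widetilde D_n$.

Use the usual coordinates, in which nodes $c,d,t$ are the reflections in $x_1=x_2$, $x_1+x_2=1$ and $x_2=x_3$. The set $K$ of the other nodes involves only $x_3,\ldots,x_n$. Let $\nu\in W_{K\cup\{t\}}$ change the sign of $x_2$, and also that of $x_n$ in type $\widetilde D_n$. Then $c,\nu,d$ permute the simple roots in $K$. On the $(x_1,x_2)$-plane they act as the generators of a reflection group of type $\widetilde C_2$, with $\nu$ in the middle.

Let $\Ww$ consist of the suffixes of $(c\nu d\nu)^N$, as words in these three letters. They admit no braid moves in $\widetilde C_2$. Apply $w\in\Ww$ to a point of the fundamental alcove with $x_3,\ldots,x_n$ very small. We see that $D(w)$ is $\{c\}$, $\{d\}$ or $\{t\}$ according as the first letter is $c$, $d$ or $\nu$. So $w^u\in\Ww$ for $u\in\{c,d,t\}$, and we take $\Lambda=\{c,d,t\}\setminus D(w)$.

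Let $w$ be critical. If it begins with $\nu$, then Lemma \ref{tools}(iii) with $C=\{c,d\}$ gives $f_c=0$ or $f_d=0$. If it begins with $c$, apply Lemma \ref{tools}(ii) to a neighbor $k\in K$ of $t$. We get a relation with nonzero $t$-component and zero $d$-component. Both conclusions contradict \ref{minimal}, and $d$ is symmetric to $c$.

{\it Case 5}: $\widetilde E_n$.

Fix a set $K_0$ of four pairwise nonadjacent nodes. Let $\Ww$ consist of the $w$ that map the simple roots of $K_0$ to the simple roots of some set $K\subseteq I$. It contains infinitely many translations. Note that $K\cap D(w)=\emptyset$.

Let $u\notin K$ and $J=I\setminus\{u\}$. Then $w^u$ maps the roots of $K_0$ into the root system of $J$. The inverse of $w^u$ maps the positive roots of $J$ to positive roots, so the images are positive and indecomposable, hence simple. Thus $w^u\in\Ww$, and we take $\Lambda=I\setminus(K\cup\{s\})$ for some $s\in D(w)$. This set has at least two elements.

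If $w$ is critical, Lemma \ref{tools}(ii) shows that each $k\in K$ is adjacent to all or none of the nodes of $\Lambda$. As the diagram is a tree, at most one is adjacent to all. So three nodes of $K$ have $s$ as their only neighbor. By connectedness $s$ has a fourth neighbor, which is false in $\widetilde E_n$.

{\it Case 6}: a path $r,s,t$ with $m_{rs}=3$ and $m_{st}\ge6$.

By Lemma \ref{weights}, $V_t\not\simeq V_s$. Also $V_t\not\simeq V_r$, since otherwise $\{s,t\}$ would have type $G_2(2)$ or $G_2(3)$. The only braid moves available in $v_N=(rstst)^N$, and in the words obtained from it by such moves, exchange $r$ and $t$. Let $\Ww$ consist of the suffixes of all these reduced words. A critical element $w$ has $D(w)=\{t\}$, and $V_r\simeq V_s$. It is not in $W_{\{s,t\}}$, because a relation would then vanish on $U_{st}$ and have $f_r=0$. Hence $w=yv_N$ with $N\ge1$, where $y=tsz$ and $z$ is $t$ or $tst$.

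The edge $\{r,s\}$ has type $A_2(q)$ with $q\in\{2,4\}$. So $\{s,t\}$ has type ${}^3D_4(q)$ or $G_2(4)$. In both cases $s$ is the long node. For $G_2(4)$ this holds because the rank one torus of $t$ centralizes $V_r$, hence $V_s$. Write $S/U_{st}=Z_1\cdots Z_6$ as the product of the root groups in their natural order, with $Z_1$ belonging to $t$ and $Z_6$ to $s$. We need these facts. The group $Z_4$ is central, $Z_4Z_5Z_6$ is abelian, and $[Z_2,Z_5]=1$. Commutation with a nontrivial element of $Z_2$ is a bijection $Z_6\to Z_4$. Some element $h$ of the torus centralizes the long root groups $Z_2,Z_4,Z_6$ and has no nontrivial fixed points on $Z_5$.

Let $P_j$ be the preimage of $Z_{j+1}\cdots Z_6$ in $S$. Choose $n_s\in O^{p'}(G_s)$ and $n_t\in O^{p'}(G_t)$ lifting monomial representatives of the reflections, and form the products $n_y$ and $n_z$. For a functional $f$, put $f^y(b)=f(n_ybn_y^{-1})$, and similarly for $z$. Let $x\in Y_{v_N}$ and $R=R_x$, so that $RU_{st}=S$. Put $\ell=\ell(y)$. If $f=f_r+f_s$ is a nonzero relation of $w$, then $f^y$ vanishes on $R\cap P_\ell$. Here $f_s^y$ is a nonzero functional of the coordinate $Z_{\ell+1}$.

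Choose $a\in R$ whose image is a nontrivial element of $Z_{\ell-1}$. It normalizes $R\cap P_\ell$. The element $n_t$ fixes $f_r|_{U_t}$, and $n_zan_z^{-1}\in S\setminus U_s$ acts on the natural module $L_{sr}$. Therefore $(a-1)f_r^y=e^z$ with $0\ne e\in V_r$, and
$$e^z+(a-1)f_s^y=0\quad\text{on }R\cap P_\ell.$$

If $z=t$, then $e^z=e$ vanishes there, since $r\in D(v_N)$. But $(a-1)f_s^y$ is nonzero on $Z_6$, a contradiction.

If $z=tst$, the second term is zero. So on $R\cap P_3$ the functional $e^z$ factors through $P_3/P_5\simeq Z_4\times Z_5$. The stabilizer of $x$ in $B$ covers $B/U_{st}$, so it contains a lift of $h$. This lift fixes $e^z$, because $n_zhn_z^{-1}$ centralizes $V_s\simeq V_r$. Hence $e^z$ vanishes on $Z_5$, and $e^z=-(e')^z$ on $R\cap P_3$ for some $e'\in V_s$. Now $e+e'$ is a nonzero relation of the shorter element $zv_N\in\Ww$, a contradiction.
\end{proof}

\begin{lem}\label{goodthree}
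If $|I|=3$, then the element $w_*$ of \ref{three} is good.
\end{lem}

\begin{proof}
Apply \ref{minimal} to the suffixes of $w_*$. Lemma \ref{tools}(i) shows that $r$, $sr$ and $stsr$ are not critical, and Lemma \ref{weights}(i) does so for $rstsr$. Suppose that $w=tsr$ is critical, and let $x\in Y_w$. Then $\{r,s\}$ has type $A_2(2)$ or $A_2(4)$. Since $rw=ws$, Lemmas \ref{tools}(ii) and \ref{split} show that the irreducible module $L_{rs}=\Hom(U_r/U_{rs},\Fp)$ vanishes on $U_r\cap R_x$. So the image of $R_x$ in $S/U_{rs}$ embeds in $S/U_r$ and is elementary abelian. On the other hand $R_x$ lies in neither $U_r$ nor $U_s$. It therefore has an element outside both, and the image of this element has order $4$.
\end{proof}

We can now assemble the results of this section.

\begin{thm}\label{indep}
Let $\Aa$ be a generic Lie amalgam. Then every independent set $J$ is regular, and in particular spherical. If $J$ is also connected and $|J|\ge3$, then $\Aa_J/U_J$ is standard.
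\end{thm}

\begin{proof}
We use induction on $|J|$. For $|J|\le2$ see \ref{generation}. So let $J=I$, $|I|\ge3$ and $U_I=1$.

Suppose that $I$ is the union of two nonempty disjoint sets $K,K'$ with no edges between them. Independence and induction give $U_KU_{K'}=S$. As in Lemma \ref{gate}, $S$ is transitive on $Y_{w_I}$. By Lemma \ref{free}, $|S|=|S:U_K|\,|S:U_{K'}|$. So $S\simeq S/U_K\times S/U_{K'}$ and $I$ is regular.

If $I$ is connected, then Hypothesis \ref{hyp} holds, and $W$ is finite by Proposition \ref{spherical}. For $J'\subsetneq I$ and $r\notin J'$, regularity of $J'$ shows that $V_r$ does not vanish on $U_{J'}$. Hence $K(J')=\emptyset$ by Lemma \ref{centric}(ii). If $|I|\ge4$, then $\Aa$ is standard by Proposition \ref{high}. If $|I|=3$, then Lemma \ref{goodthree} shows that $U_{J_*}$ is transitive on $Y_{w_*}$, and Proposition \ref{low} applies. In both cases $|S|=|Y_{w_I}|$, and $I$ is regular by Lemma \ref{free} and \ref{generation}.
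\end{proof}

\section{Dependent root groups}

A {\it circuit} is a minimal subset of $I$ that is not independent. It has at least three nodes.

\begin{lem}\label{circuit}
Suppose that $\Aa$ is generic without isolated nodes, or that its diagram is a path whose edges are generic or of type $B_2(2)$. Then a circuit $C$ contains no edge, and every other node is adjacent to all or none of the nodes of $C$.
\end{lem}

\begin{proof}
The tuples $(f_j)_{j\in C}$ with $f_j\in V_j$ and $\sum f_j=0$ form a nonzero $B$-module. It projects injectively, hence isomorphically, to each irreducible module $V_j$. So these modules are isomorphic, and each lies in the sum of the others. For a nonzero tuple and any $k\in I$, Lemma \ref{split} shows that the sum of the $f_j$ over the neighbors $j$ of $k$ lies in $V_k$. Thus, if $k$ has neighbors in $C$, these neighbors together with $k$ form a dependent set.

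Taking $k\in C$, we see that if $C$ contains an edge then it is a complete graph. In that case $\Aa$ is generic, and the edges of $C$ have type $A_2(q)$ with $q\in\{2,4\}$. A triangle is dependent by Theorem \ref{indep}, so $C=\{a,b,c\}$. Now $U_{ab}\le U_a\cap U_b\le U_c$. The image of $U_{ab}$ in the irreducible $G_a$-module $U_a/U_{ac}$ is therefore proper, hence trivial. By symmetry $U_{ab}=U_{ac}=U_{bc}$. The images of $U_a,U_b,U_c$ are then three elementary abelian subgroups of order $q^2$ in a Sylow $2$-subgroup of $SL_3(q)$. There are only two such subgroups, so no circuit contains an edge.

Finally, let $k\notin C$ be adjacent to some but not all nodes of $C$. The dependent set found above contains a circuit. This circuit contains $k$, and hence an edge, which is impossible.
\end{proof}

\begin{prop}\label{star}
Let $\Aa$ be generic and connected, with $U_I=1$ and $I$ dependent. Then the diagram is $\widetilde D_4$ and all nodes have type $A_1(2)$. The fusion system $\Ff(\Aa)$ is unique up to isomorphism.
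\end{prop}

\begin{proof}
Let $C$ be a circuit. By Lemma \ref{circuit} some node $t$ is adjacent to all its nodes, and $C'\cup\{t\}$ is independent for every $C'\subsetneq C$. By Theorem \ref{indep} these sets are spherical. Hence $|C|\le4$, and at most one edge from $t$ to $C$ is multiple. By Lemma \ref{weights}(ii), $t$ and the nodes of $C$ have type $A_1(q)$ with $q=p\le3$.

Put $Q=\bigcap_{j\in C}U_j$. Any one term may be omitted from this intersection, so $Q$ is normal in $G_j$ for each $j\in C$. Let $D_j$ be the group induced by $E_j$ on $\Hom(Q,\Fp)$. These groups commute with each other. If $\{j,t\}$ is a single bond, then $D_j$ is faithful on the span of $D_jV_t$. It is quaternion for $q=3$. For $q=2$ it has order $3$, and its centralizer in $S$ is $U_j$.

{\it Step 1}: $|C|\ne3$.

Let $C=\{a,b,c\}$, with single bonds at $a$ and $b$. Put $J=\{a,t,c\}$ and $J'=\{a,t,b\}$. By Theorem \ref{indep}, the simple group belonging to $J'$ is $PSL_4(q)$. The one belonging to $J$ is $PSL_4(q)$, $\Omega_7(3)$ or $PSp_6(3)$. Since $U_J\le Q\le U_b$, the image of $U_J$ in the irreducible $G_{at}$-module $U_{at}/U_{J'}$ is proper. So $U_J\le U_{J'}$.

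It follows that $M=\Hom(Q/U_J,\Fp)$ contains $D_bV_t$. In each of the three groups, $M$ is an irreducible $G_{ac}$-module: it is the tensor product of the natural module for $a$ with the irreducible module of dimension $2$ or $3$ for $c$. So $M$ is spanned by $D_aD_cV_t$, and $D_b$ acts on it, commuting with $D_aD_c$. If $q=3$, then $M$ is multiplicity free for $D_aD_c$, so $D_b$ is abelian, a contradiction. If $q=2$, then $D_aD_c$ is its own centralizer in $GL(M)$. Its only $S$-invariant subgroups of order $3$ are $D_a$ and $D_c$. This contradicts $U_b\ne U_a,U_c$.

{\it Step 2}: $q=2$.

Now $C=\{a,b,c,d\}$, and all four edges at $t$ are single. Put $J=\{a,b,c,t\}$ and $J'=\{a,b,d,t\}$, both of type $D_4$. The module $U_{\{a,b,t\}}/U_{J'}$ is irreducible of order $q^6$, and $U_J\le U_d$. As before we get $U_J\le U_{J'}$. By symmetry $U_J$ is normal in all five groups $G_j$. The group $Q/U_J$ is extraspecial of order $q^9$, and $M=\Hom(Q/U_J,\Fp)$ is the tensor product of the natural modules for $a,b,c$. If $q=3$, then $D_aD_bD_c$ is absolutely irreducible on $M$, and $D_d$ consists of scalars. This is impossible.

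{\it Step 3}: $I=C\cup\{t\}$.

Write $V_j=\langle x_j\rangle$, so that $x_d=x_a+x_b+x_c$. Suppose that a further node $e$ is adjacent to $C\cup\{t\}$. If it is adjacent to $C$, then $\{a,t,b,e\}$ contains a cycle but no circuit, contrary to Theorem \ref{indep}. Otherwise $\{a,b,c,e,t\}$ is not spherical, so it contains a circuit. By {\it Step 1} this is $\{a,b,c,e\}$. Then $V_e=V_d$, which is absurd.

Hence $U_J=1$. We identify $S$ with a Sylow subgroup of $H=\Omega_8^+(2)$ in such a way that $\Ff(\Aa_J)=\Ff_S(H)$. In particular $B$ induces only inner automorphisms on $S$.

{\it Step 4}: $\Aut_{G_d}(U_d)$ is determined by $H$.

The subgroup $U_d$ is the kernel of $x_a+x_b+x_c$. Under $D_aD_bD_c$, the module $M$ is the sum of four nonisomorphic irreducible modules of order $4$, which $S$ permutes transitively. So the centralizer of $D_aD_bD_c$ in $GL(M)$ is elementary abelian of order $3^4$. The group $S$ acts on it with the four distinct characters $x_a$, $x_b$, $x_c$ and $x_a+x_b+x_c$. Hence $D_d$ is the last eigenspace. An automorphism of the extraspecial group $Q$ that is trivial on $M$ is inner, so $\Aut_{G_d}(Q)$ is determined.

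The group $\Aut_{G_d}(U_d)$ is generated by $\Aut_S(U_d)$ and an element $\zeta$ of order $3$, which centralizes $U_d/Q$. For a second amalgam, we can choose the corresponding element $\zeta'$ with $\zeta'|_Q=\zeta|_Q$. Since $C_S(Q)=Z(Q)$ has order $2$, the automorphism $\zeta^{-1}\zeta'$ is given by an element of $\Hom(U_d/Q,Z(Q))$. So it has order at most $2$ and commutes with $\zeta$. This forces $\zeta'=\zeta$.
\end{proof}

It remains to identify this system. By \cite{kantor85} and \cite{as}, a Sylow $2$-subgroup of $P\Omega_8^+(3)$ is the chamber stabilizer of a parabolic system of type $\widetilde D_4$, in which omitting any end node leaves the minimal parabolic subgroups of a group $\Omega_8^+(2)$. This is a Lie amalgam. We take two more facts from \cite{atlas}. A $2$-central involution of $P\Omega_8^+(3)$ has a centralizer of order $2^{12}3^4$. The group $\Omega_8^+(2)$ has five classes of involutions: the root elements, three classes with centralizers of order $2^{10}3^25$, and one with centralizers of order $2^{10}3$.

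\begin{thm}\label{dep}
Let $\Aa$ be generic and connected, with $U_I=1$ and $I$ dependent. Then $p=2$ and $\Ff(\Aa)$ is isomorphic to the $2$-fusion system of $G=P\Omega_8^+(3)$.
\end{thm}

\begin{proof}
The amalgam in $G$ just described is dependent by Theorem \ref{indep}. By Proposition \ref{star} we may assume that it is $\Aa$, and we keep the notation of that proof. Put $\Ff=\Ff(\Aa)$ and $Z(Q)=\langle z\rangle$. Then $\Ff_S(H)\subseteq\Ff\subseteq\Ff_S(G)$.

{\it Step 1}: $\Ff$ contains the fusion system of $N=C_G(z)$.

Comparing orders gives $N/Q=(D_a\times D_b\times D_c\times D_d)\rtimes S/Q$. Let $Q\le P\le S$. Modulo $Q$, an element of $N$ which conjugates $P$ into $S$ is the product of an element of $S$ and a $3$-element centralizing $P/Q$. The latter lies in the product of those $D_j$ with $P\le U_j$. So the conjugation map is in $\Ff$.

{\it Step 2}: if $x\in S$ is $G$-conjugate to $z$, then some $\psi\in\Hom_\Ff(C_S(x),S)$ maps $x$ to $z$.

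We use Sylow's theorem in $H$ and in $N$ in the following form. If $x$ is conjugate to $x'\in S$, and $C_S(x')$ is a Sylow subgroup of the centralizer of $x'$, then the conjugating element can be chosen to map $C_S(x)$ into $C_S(x')$. This settles the case where $x$ is a root element of $H$. Otherwise $|C_H(x)|=2^{10}3$, since $5$ does not divide $|N|$.

The root elements in $Q\setminus Z(Q)$ have $27$ images in $Q/Z(Q)$, the pure tensors. One of them, the image of $x''$ say, is fixed by $S$. It has a nonzero component in each of the four summands of order $4$, so its $N$-orbit has length $81$. The other $54$ vectors of this orbit include an $S$-orbit of length at most $2$. Let $x'\in Q$ map into it. Then $x'$ is $G$-conjugate to $z$, is not a root element of $H$, and has $|C_S(x')|\ge2^{10}$. So $x'$ is $H$-conjugate to $x$, and $C_S(x')$ is a Sylow subgroup of $C_H(x')$. Also $|C_S(x'')|=2^{11}$ and $Z(S)=\langle z\rangle$, so $C_S(x'')$ is a Sylow subgroup of $C_N(x'')$. We obtain $\psi$ by moving $x$ to $x'$ in $H$, then to $x''$ in $N$, and then to $z$ in $H$.

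{\it Step 3}: conclusion.

Let $P$ be centric in $\Ff_S(G)$ and let $\vp\in\Aut_G(P)$. Then $x=\vp(z)$ lies in $Z(P)$. With $\psi$ as in {\it Step 2}, the map $\psi\vp$ fixes $z$, so it is in $\Ff$ by {\it Step 1}. Hence $\vp$ is in $\Ff$. Alperin's fusion theorem gives $\Ff=\Ff_S(G)$.
\end{proof}

\section{The classification of Lie families}

\subsection*{Spherical diagrams with an edge of type $B_2(2)$}

\begin{prop}\label{tiny}
Let $\Aa$ have a connected spherical diagram with an edge $\{s,t\}$ of type $B_2(2)$. Suppose that $|I|\ge3$, that $U_I=1$ and that the $G_{ij}$ have characteristic $2$. Then $\Aa$ is standard.
\end{prop}

\begin{proof}
The diagram is a path and all nodes have type $A_1(2)$. Write $V_i=\langle x_i\rangle$. By Lemma \ref{circuit} there is no circuit, so the $x_i$ are linearly independent. The group $O^{2'}(G_{st})/U_{st}$ is the symmetric or alternating group of degree $6$. Let $\varepsilon\in\Hom(S,\mathbb F_2)$ be given by the sign. Then $\Hom(S/U_{st},\mathbb F_2)$ is spanned by $x_s,x_t,\varepsilon$. Lemma \ref{split}, applied at $s$ and at $t$, gives:
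\begin{itemize}
\item[$(*)$] if $\varepsilon$ is a sum of distinct $x_j$, then no $j$ that occurs is adjacent to $s$ or to $t$.
\end{itemize}
In particular $s$ and $t$ do not occur.

{\it Step 1}: $K(J)=\emptyset$ for connected $J\subsetneq I$ with $|J|\le3$.

By Lemma \ref{centric}(ii), it suffices to show that $x_r$ does not vanish on $U_J$ when $r\notin J$ is adjacent to $J$. If $J$ does not contain $\{s,t\}$, this follows from Theorem \ref{indep}. If $J=\{s,t\}$, it follows from $(*)$. This argument applies equally to $\Aa_J/U_J$ for a connected triple $J\supset\{s,t\}$. By Proposition \ref{low} that amalgam is standard, with group $Sp_6(2)$. This proves the Proposition when $|I|=3$.

Now let $J=\{k,s,t\}$, with $k$ adjacent to $s$, and suppose that $x_r$ vanishes on $U_J$. By the commutator relations, a Sylow $2$-subgroup of $Sp_6(2)$ is generated by the simple root element $u_k$ and a Sylow subgroup of the Levi subgroup $Sp_4(2)$. So $\Hom(S/U_J,\mathbb F_2)$ has the basis $x_k,x_s,x_t,\varepsilon$. By $(*)$ we get $x_r=\varepsilon$, and $r$ is adjacent to $k$. The image of $U_J$ in $U_k/U_{kr}$ is a proper submodule, so $U_J\le U_{kr}$. The simple root elements $u_k$ and $u_t$ of $Sp_6(2)$ commute. The pair $(x_k,\varepsilon)$ takes the values $(1,0)$ and $(0,1)$ on them, so their images generate $S/U_{kr}\simeq D_8$. This is a contradiction.

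{\it Step 2}: $K(J)=\emptyset$ for disconnected $J$ with $|J|\le3$.

Let $J'$ be a component of $J$ and put $J''=J\setminus J'$. If $m_{jk}=2$, then $E_k$ is normal in $G_{jk}$, and so is $O_2(E_k)\ge[U_k,E_k]$. Hence $[U_{J'},E_k]\le U_{J'}\cap U_{J''}$ for $k\in J'$, and symmetrically for $J''$. It follows that $U_J=U_{J'}\cap U_{J''}$. If $k\in J'$ and $E_k$ centralizes $U_J$, then by coprime action it centralizes $U_{J'}$. This is impossible, because $|J'|\le2$ and $G_{J'}$ has characteristic $2$.

Proposition \ref{high} completes the proof.
\end{proof}

\subsection*{The main theorem}

\begin{thm}\label{main}
Let $\Ff$ be a fusion system over a finite $p$-group $S$, with $O_p(\Ff)=1$, which has a Lie family of rank at least three with connected diagram. Suppose that the diagram is spherical, or has no edge of type $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$. Then one of the following holds.
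\begin{itemize}
\item[(i).] The diagram is spherical and $\Ff=\Ff_S(G)$. Here $G$ is an extension, of degree prime to $p$, of a simple group of Lie type in characteristic $p$ with this diagram by diagonal and field automorphisms.
\item[(ii).] The diagram is $\widetilde D_4$, $p=2$, and $\Ff$ is the fusion system of $P\Omega_8^+(3)$.
\end{itemize}
In particular $\Ff$ is saturated and is realized by a finite group.
\end{thm}

\begin{proof}
Let $\Aa$ be the amalgam of \ref{amalgam}. The group $U_I$ is normal in every $\Ff_i$, hence in $\Ff$, so it is trivial. If $\Aa$ is generic, then Theorem \ref{indep} gives (i) when $I$ is independent, and Proposition \ref{star} and Theorem \ref{dep} give (ii) when it is not. If $\Aa$ is not generic, its diagram is spherical and connected of rank at least three. So the edge that is not generic has type $B_2(2)$, and Proposition \ref{tiny} gives (i).
\end{proof}

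Both cases occur. The minimal parabolic subgroups give a Lie family in (i), and Theorem \ref{dep} shows that the parabolic system of type $\widetilde D_4$ gives one in (ii).

\end{document}
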